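\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bl}{\mathbf{L}}
\newcommand{\gs}{\mathtt{s}}
\newcommand{\gt}{\mathtt{t}}
\newcommand{\gm}{\mathtt{m}}
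\newcommand{\ga}{\mathtt{a}}

\title[Symplectic groupoids for $r$-matrices]{Symplectic groupoids for classical $r$-matrices and wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Poisson structure induced by a solution of the modified classical Yang--Baxter equation, through any Lie algebra action, is integrable. We then treat the algebraic version of the problem, extending the integration of Poisson homogeneous spaces across the boundary of their log homogeneous embeddings. In particular, the Evens--Lu Poisson structures on the wonderful compactification of an adjoint semisimple group have Hausdorff holomorphic symplectic groupoids, which are algebraic when the defining lagrangian splitting is algebraic. All these groupoids are fibred products of 2-shifted lagrangian morphisms.
\end{abstract}

\maketitle
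\tableofcontents

\section{Introduction}

Classical $r$-matrices are one of the main sources of Poisson structures. Let a Lie algebra $\g$ act on a manifold through $\rho$, and let $r\in\wedge^2\g$ solve the modified classical Yang--Baxter equation, meaning that $[r,r]$ is ad-invariant. The bivector field $\rho(r)$ is Poisson as soon as $\rho([r,r])=0$. Coboundary Poisson Lie groups, Bruhat structures on flag varieties, mixed products \cite{LM}, Fock--Rosly brackets \cite{Mou} and the Evens--Lu structures on varieties of lagrangian subalgebras \cite{EL1,EL2} all arise in this way. This paper asks whether such a structure always has a symplectic groupoid, and when that groupoid can be taken to be an algebraic variety.

A general Poisson manifold has no symplectic groupoid \cite{CF1,CF2}, and the positive answers for $r$-matrices have depended on further hypotheses. Lu and Weinstein integrated Poisson Lie groups \cite{LW}, and Xu treated group actions when $[r,r]=0$ \cite{Xu}. The transitive case is covered by the theorem of Bursztyn, Iglesias-Ponte and Lu on Poisson homogeneous spaces \cite{BIL}. Li-Bland and \v{S}evera \cite{LS} and \'Alvarez \cite{A1,A2} obtained groupoids for quasi-Poisson manifolds, for their quotients and for moduli spaces attached to flag varieties. To our knowledge the general case has remained open, as has the construction of an algebraic symplectic groupoid over the wonderful compactification.

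Our approach rests on an idea of \'Alvarez, Bursztyn and Cueca \cite{ABC}. They integrate Dirac structures in $\bT M\times\fd$, for a quadratic Lie algebra $\fd$, to 2-shifted lagrangian morphisms, and recover symplectic groupoids as fibred products. \'Alvarez also uses such compositions in \cite{A3}, where he observes that an integration of the Dirac structure of a Poisson action yields a symplectic groupoid. These results take the integrability of the Dirac structure as input. We show that, in our setting, the Dirac structure is easier to integrate than the Poisson structure: it depends on $r$ only through $[r,r]$, and it has a symmetry that is lost in the fibred product.

\subsection*{Main results and structure of the paper}

Section \S\ref{sec:frame} recalls what we need from \cite{ABC}.

Section \S\ref{sec:r} contains the first main result, Theorem~\ref{thm:r}:
\[
[r,r]\text{ invariant and }\rho([r,r])=0\quad\Longrightarrow\quad \rho(r)\text{ is integrable.}
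\]
Nothing is assumed about the action; it may be incomplete and its orbits may jump in dimension. The Dirac structure has an involution which covers the identity and therefore fixes the monodromy groups. This forces them into a part of the Lie algebroid that is detected by the map to $\fd$. The invariance of $[r,r]$ cannot be dropped (Example~\ref{ex:sharp}).

Section \S\ref{sec:alg} concerns algebraic integration. We consider Poisson actions, not necessarily of $r$-matrix type, on log homogeneous varieties. Theorem~\ref{thm:alg} produces an algebraic lagrangian morphism, provided that Drinfeld's subalgebras are algebraic along the orbits of codimension at most one. This condition holds for the factorizable $r$-matrices of reductive groups whose invariant form is rational (Proposition~\ref{prop:rational}). We obtain Hausdorff holomorphic or algebraic symplectic groupoids over the wonderful compactifications of groups and of symmetric spaces (Corollary~\ref{cor:wonderful}).

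When there is a dense orbit, bare integrability can also be approached through holonomy groupoids \cite{Deb,AZ}, but these are in general neither Hausdorff nor algebraic. Over the open orbit our construction is a form of that in \cite{BIL}. Along the boundary we use a closure and a sequence of dilatations, described in Appendix~\ref{app}. The dilatations are the groupoid blow-ups of Gualtieri and Li \cite{GL}. A related logarithmic object is B\u{a}libanu's partial compactification of the double \cite{Bal}.

We do not claim that the groupoids of Theorem~\ref{thm:r} are Hausdorff, and Theorem~\ref{thm:alg} does not cover spherical varieties that fail to be log homogeneous.

\medskip
\noindent{\bf Notation.} The source, target, multiplication and unit maps of a groupoid are $\gs,\gt,\gm,\epsilon$, and $\ga$ is the anchor. Brackets are defined by right-invariant vector fields $a^r$, so infinitesimal actions are Lie algebra morphisms. The Maurer--Cartan forms are $\theta^l,\theta^r$. Lie algebras are finite-dimensional. Varieties are complex, irreducible and separated. An \emph{algebraic groupoid} is a groupoid in smooth varieties for which $\gs$ and $\gt$ are smooth morphisms. A subalgebra is \emph{algebraic} if it is the Lie algebra of a closed algebraic subgroup.

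\section{General framework: lagrangian morphisms and Poisson actions}\label{sec:frame}

\subsection{2-shifted lagrangian morphisms}
Let $D$ be a connected Lie group with quadratic Lie algebra $\fd$, and put
\[
\Omega=-\tfrac12\langle\pr_1^*\theta^l,\pr_2^*\theta^r\rangle\in\Omega^2(D\times D),\qquad
\Theta=-\tfrac1{12}\langle\theta^l,[\theta^l,\theta^l]\rangle\in\Omega^3(D).
\]
With $\delta$ the simplicial differential, $\delta\Omega=0$ and $d\Omega=-\delta\Theta$. The Courant algebroid $\bT M\times\fd$ has the pairing $\alpha(v')+\alpha'(v)+\langle w,w'\rangle$ and the bracket
\begin{multline}\label{eq:bracket}
\llbracket(v,\alpha,w),(v',\alpha',w')\rrbracket\\
=\big([v,v'],\ \pounds_v\alpha'-i_{v'}d\alpha+\langle dw,w'\rangle,\ \pounds_vw'-\pounds_{v'}w+[w,w']\big).
\end{multline}
For a Dirac structure $\bl\subset\bT M\times\fd$, the projection $\varphi:\bl\to\fd$ is a Lie algebroid morphism.

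Let $\cH\rightrightarrows M$ be a Lie groupoid and $\Phi:\cH\to D$ a morphism, with derivative $\varphi$. An \emph{isotropic structure} on $\Phi$ (with zero 3-form) is a 2-form $\sigma$ on $\cH$ such that
\begin{equation}\label{eq:iso}
\epsilon^*\sigma=0,\qquad \pr_1^*\sigma+\pr_2^*\sigma-\gm^*\sigma=\Phi^*\Omega,\qquad d\sigma=-\Phi^*\Theta .
\end{equation}
Set $\lambda_\sigma(a)=(i_a\sigma)|_{TM}$. The structure is \emph{lagrangian} when $(\ga,\lambda_\sigma,\varphi)$ maps the Lie algebroid of $\cH$ isomorphically onto a Dirac structure $\bl$ \cite[Prop.~3.9]{ABC}. We then say that $(\cH,\Phi,\sigma)$ \emph{integrates} $\bl$.

\begin{thm}[{\cite[Lem.~3.3, Cors.~3.8, 3.13, 3.24]{ABC}}]\label{thm:ABC}\leavevmode
\begin{itemize}
\item[(a)] If $\sigma$ is isotropic, then $(\ga,\lambda_\sigma,\varphi)$ has isotropic image, and
\begin{equation}\label{eq:contr}
i_{a^r}\sigma=\gt^*\lambda_\sigma(a)+\tfrac12\langle\gt^*\varphi(a),\Phi^*\theta^r\rangle .
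\end{equation}
\item[(b)] A Dirac structure $\bl\subset\bT M\times\fd$ that is integrable as a Lie algebroid is integrated by a lagrangian morphism.
\item[(c)] Let $(\cH,\Phi,\sigma)$ integrate $\bl$. Let $C\to D$ integrate the inclusion of a lagrangian subalgebra $\fc$ with $\varphi(\bl_x)+\fc=\fd$ for all $x$. Then $(\cH\times_DC,\pr_1^*\sigma)$ is a quasi-symplectic groupoid integrating the Dirac structure
\[
\bl_\fc=\{(v,\alpha)\mid(v,\alpha,w)\in\bl\text{ for some }w\in\fc\}.
\]
\end{itemize}
\end{thm}

If $\bl_\fc$ is the graph of a Poisson structure, the groupoid in (c) is symplectic \cite{BCWZ}. We also use (a) and (c) for holomorphic data. This is legitimate because one can take real parts: a holomorphic form is determined by its real part and has the same kernel.

\subsection{Quasi-Poisson manifolds and Drinfeld subalgebras}
Let $\g\subset\fd$ be a lagrangian subalgebra. Choose a lagrangian complement and identify it with $\g^*$. Given an action $\rho$ of $\g$ on $M$ and a bivector field $\pi$, put
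\begin{equation}\label{eq:L}
e_u=(\rho(u),0,u),\qquad f_\alpha=(\pi^\sharp\alpha,\alpha,-\rho^*\alpha),\qquad
\bl=\{e_u+f_\alpha\mid u\in\g,\ \alpha\in T^*M\}.
\end{equation}
Then $(M,\pi)$ is a quasi-Poisson $\g$-manifold exactly when $\bl$ is a Dirac structure; see \cite{BCS} and \cite[Ex.~3.19]{ABC}. If $\g^*$ is a subalgebra, this says that $\pi$ is Poisson and $\rho$ is a Poisson action, and $\bl_{\g^*}$ is the graph of $\pi$.

Since $\varphi(\bl_x)\supset\g$, the transversality condition in Theorem~\ref{thm:ABC}(c) holds for every complement $\fc$ of $\g$. The \emph{Drinfeld subalgebra} at $x$ is
\[
\fl_x=\varphi(\ker\ga_x)\subset\fd .
\]
It is a lagrangian subalgebra containing the stabilizer $\g_x$ (cf.\ \cite{Dri}). If the action integrates to a connected subgroup $G\subset D$, then $\bl$ is $G$-invariant, because the operators $\llbracket e_u,\cdot\rrbracket$ generate the action on $\bT M\times\fd$. In particular $G_x$ normalizes $\fl_x$.

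\section{Integration of $r$-matrix Poisson structures}\label{sec:r}

\subsection{A graded Dirac structure}\label{subsec:graded}
Let $\g$ be a real Lie algebra and $r\in\wedge^2\g$. The trivector
\[
\chi(\xi_1,\xi_2,\xi_3)=-\sum_{\mathrm{cyclic}}\xi_1\big([r^\sharp\xi_2,r^\sharp\xi_3]\big)
\]
equals $\frac12[r,r]$ up to sign. Assume that it is ad-invariant. Then $\fd=\g\oplus\g^*$, with its canonical pairing and the bracket
\[
[u+\xi,u'+\xi']=[u,u']+\chi(\xi,\xi',\cdot)+\ad^*_u\xi'-\ad^*_{u'}\xi ,
\]
is a quadratic Lie algebra. Writing $[\xi,\xi']_r=\ad^*_{r^\sharp\xi}\xi'-\ad^*_{r^\sharp\xi'}\xi$, we have
\[
\chi(\xi,\xi',\cdot)=r^\sharp[\xi,\xi']_r-[r^\sharp\xi,r^\sharp\xi'].
\]
It follows that
\[
\fc=\{\xi-r^\sharp\xi\mid\xi\in\g^*\}
\]
is a lagrangian subalgebra complementary to $\g$.

Let $\rho$ be an action of $\g$ on $M$. Since $[\rho(r),\rho(r)]=\rho([r,r])$, the bivector field $\rho(r)$ is Poisson if and only if $\rho(\chi)=0$, which we assume. Define $\bl$ by \eqref{eq:L} using the \emph{zero} bivector field, so that $f_\alpha=(0,\alpha,-\rho^*\alpha)$.

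\begin{lem}\label{lem:graded}
The bundle $\bl$ is a Dirac structure, and $\bl_\fc$ is the graph of $\rho(r)$. The map
\[
\tau(e_u+f_\alpha)=e_u-f_\alpha
\]
is a Lie algebroid automorphism of $\bl$ covering the identity of $M$.
\end{lem}

\begin{proof}
The bundle is clearly lagrangian. For constant $u,u'\in\g$ and 1-forms $\alpha,\beta$, formula \eqref{eq:bracket} gives
\begin{equation}\label{eq:graded}
\llbracket e_u,e_{u'}\rrbracket=e_{[u,u']},\qquad
\llbracket e_u,f_\alpha\rrbracket=f_{\pounds_{\rho(u)}\alpha},\qquad
\llbracket f_\alpha,f_\beta\rrbracket=e_{\chi(\rho^*\alpha,\rho^*\beta,\cdot)} .
\end{equation}
The second identity uses $\rho^*\pounds_{\rho(u)}\alpha=\pounds_{\rho(u)}\rho^*\alpha+\ad_u^*\rho^*\alpha$. In the third, the 1-form component vanishes because $\g^*$ is isotropic. The vector component of the right-hand side is $\rho(\chi)(\alpha,\beta,\cdot)=0$, as required. Hence $\bl$ is involutive.

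The map $\tau$ preserves the anchor and the relations \eqref{eq:graded}, so it preserves all brackets by the Leibniz rule. Finally, $u-\rho^*\alpha$ lies in $\fc$ exactly when $u=r^\sharp\rho^*\alpha$, and then $\rho(u)=\rho(r)^\sharp\alpha$.
\end{proof}

Thus the cotangent algebroid of $\rho(r)$ is the subalgebroid $\varphi^{-1}(\fc)$ of $\bl$. The involution does not preserve it: it exchanges the subalgebroids belonging to $r$ and to $-r$.

\subsection{Monodromy and integration}
We recall the criterion of Crainic and Fernandes \cite[\S3 and Thm.~4.1]{CF1}. Let $A\to M$ be a Lie algebroid. Denote by $\ii_x$ its isotropy Lie algebra at $x$, by $\widetilde I_x$ the corresponding 1-connected group, and by $\mathcal O_x$ the orbit. Lifting spheres in the orbit to $A$ defines a homomorphism
\[
\partial:\pi_2(\mathcal O_x,x)\to\widetilde I_x ,
\]
independent of the lifts. Its image consists of the classes of those $\ii_x$-paths which are $A$-homotopic to the zero path. The \emph{monodromy group} $N_x$ is the set of central elements $a\in\ii_x$ with $\exp a\in\operatorname{im}\partial$. The algebroid is integrable if and only if the norms of the nonzero elements of the groups $N_x$ are bounded away from zero, locally uniformly in $x$.

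\begin{thm}\label{thm:r}
Let $r\in\wedge^2\g$ have ad-invariant Schouten square, and let $\rho$ be an action of $\g$ on a manifold $M$ such that $\rho(r)$ is Poisson. Then $\bl$ is integrated by a lagrangian morphism $(\cH,\Phi,\sigma)$ into the 1-connected group $D$. If $C\to D$ integrates $\fc\subset\fd$, then
\[
(\cH\times_DC,\ \pr_1^*\sigma)
\]
is a symplectic groupoid integrating $(M,\rho(r))$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ABC} and Lemma~\ref{lem:graded}, it suffices to show that $\bl$ is integrable as a Lie algebroid.

Composing a lift of a sphere with $\tau$ gives another lift of the same sphere. Hence the automorphism of $\widetilde I_x$ induced by $\tau$ fixes the image of $\partial$ pointwise. For $a\in N_x$ we get $\exp(\tau a)=\exp a$, and both $a$ and $\tau a$ are central in $\ii_x$. In a 1-connected Lie group, the centre of the Lie algebra integrates to a vector subgroup, so the exponential map is injective on it. Therefore $\tau a=a$, that is, $a=e_u$ for some $u\in\g$.

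The constant path $a$ is $\bl$-homotopic to zero. Applying the morphism $\varphi$, we find that the constant path $u$ is $\fd$-homotopic to zero, so $\exp_D(u)=1$. Fix a norm on $\g$ and $\varepsilon>0$ such that $\exp_D(u)\neq1$ for $0<|u|<\varepsilon$. Choose a norm on $\bl$ with $|e_u|=|u|$. Every nonzero element of every $N_x$ then has norm at least $\varepsilon$, and the criterion applies.
\end{proof}

The theorem also holds for holomorphic actions of complex Lie algebras. Indeed, the real part of $r$ satisfies the hypotheses, and a holomorphic Poisson structure is integrable if and only if its real part is \cite{LSX}.

\subsection{Examples}

\begin{exa}[Coisotropic and symmetric stabilizers]\label{ex:stab}
Suppose that $\g$ is quadratic. Write $u\mapsto u^\vee$ for the identification $\g\cong\g^*$, and suppose that
\begin{equation}\label{eq:fact}
\chi(u^\vee,v^\vee,w^\vee)=\tfrac14\langle[u,v],w\rangle ,
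\end{equation}
so that $r$ is the skew part of a factorizable $r$-matrix. Then $\rho(\chi)$ vanishes at $x$ if and only if
\begin{equation}\label{eq:stab}
[\g_x^\perp,\g_x^\perp]\subset\g_x .
\end{equation}
This holds when $\g_x$ is coisotropic. So Theorem~\ref{thm:r} covers the Poisson structures of \cite{LBM}, and the Evens--Lu structures on every invariant manifold of lagrangian subalgebras. Condition \eqref{eq:stab} also holds when $\g_x$ is the fixed subalgebra of an isometric involution.

In the coisotropic case one can split $\bl$ as a semidirect product of the action algebroid with the bundle of Lie algebras $T^*M$ of \cite{LS}. The proof above does not need such a splitting.
\hfill$\diamond$
\end{exa}

\begin{exa}[The Yang--Baxter equation is needed]\label{ex:sharp}
On $\bC^3$, consider the Poisson structure with Casimir function $xy-z^5$,
\[
\pi=-5z^4\,\partial_x\wedge\partial_y+\partial_z\wedge(x\partial_x-y\partial_y).
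\]
It equals $\rho(r)$ for a constant $r\in\wedge^2\g$, where $\g$ is the Lie algebra spanned by $\partial_z$, $\partial_y$, $x\partial_x-y\partial_y$ and $z^k\partial_x$ for $0\le k\le4$.

For $c\neq0$, the leaf $xy=z^5+c$ has symplectic form $\pm dz\wedge dx/x$. Over the segment joining two roots $z_j,z_k$ of $z^5+c$, the equation $|x|=|y|$ defines a sphere in the leaf, with period $\pm2\pi i(z_k-z_j)$. The derivative of this period with respect to $c$ is $\pm2\pi i(z_k-z_j)/5c$. These derivatives generate a subgroup of rank four in $\bC$, which is not discrete. At a regular point the monodromy group consists of the variations of symplectic areas \cite{CF2}, so the real part of $\pi$ is not integrable.
\hfill$\diamond$
\end{exa}

\section{Algebraic integration of log homogeneous varieties}\label{sec:alg}

\subsection{Algebraic lagrangian morphisms}
Let $D$ be a connected affine algebraic group with quadratic Lie algebra $\fd$. Let $G\subset D$ be a closed connected subgroup whose Lie algebra $\g$ is lagrangian.

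Let $X$ be a smooth $G$-variety with a $G$-stable simple normal crossing divisor $Y=Y_1\cup\dots\cup Y_m$. It is \emph{log homogeneous} \cite{Bri} if the action map $\g\times X\to TX(-\log Y)$ is surjective. In that case
\[
X_0=X\setminus Y\qquad\text{and}\qquad O_i=Y_i\setminus\bigcup_{j\neq i}Y_j
\]
are the orbits of codimension zero and one.

\begin{thm}\label{thm:alg}
Let $X$ be log homogeneous, and let $\pi$ be an algebraic section of $\wedge^2TX(-\log Y)$ making $X$ a quasi-Poisson $\g$-manifold. Suppose that $\fl_x$ is algebraic at the points of $X_0,O_1,\dots,O_m$. Then $\bl$ is integrated by a lagrangian morphism $(\cH,\Phi,\sigma)$ in which $\cH$ is a source-connected algebraic groupoid and $\Phi$ and $\sigma$ are algebraic.
\end{thm}

Theorem~\ref{thm:ABC}(c) gives the following consequence.

\begin{coro}\label{cor:alg}
Let $\fc$ be a lagrangian subalgebra complementary to $\g$, and let $C\to D$ be a morphism of complex Lie groups integrating its inclusion. Then $\cH\times_DC$ is a Hausdorff holomorphic symplectic groupoid integrating the Poisson structure $\bl_\fc$. If $\fc$ is algebraic and $C$ is the corresponding closed subgroup, then its identity component is an algebraic symplectic groupoid.
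\end{coro}

Taking $\fc=\g^*$, this applies to Poisson actions for which the $Y_i$ are Poisson subvarieties.

\begin{rema}
Some algebraicity assumption is unavoidable, since the leaves of an algebraically integrable Poisson variety are constructible. The invariant Poisson structure $x\partial_x\wedge(y\partial_y+\sqrt2\,z\partial_z)$ on $(\bC^*)^3$ has two-dimensional leaves that are Zariski dense.
\hfill$\diamond$
\end{rema}

The proof of Theorem~\ref{thm:alg} occupies the next three subsections.

\subsection{The open orbit}
Fix $x_0\in X_0$ with stabilizer $H$. Let $K^\circ\subset D$ be the connected algebraic subgroup with Lie algebra $\fl_{x_0}$. The group $H$ normalizes $K^\circ$ and its Lie algebra lies in $\fl_{x_0}$. So $K=HK^\circ$ is a closed subgroup with Lie algebra $\fl_{x_0}$. Put
\[
\cH_0=\{(g_1x_0,\ g_2x_0,\ g_1kg_2^{-1})\mid g_1,g_2\in G,\ k\in K\}\subset X_0\times X_0\times D .
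\]
This is a closed algebraic subgroupoid of the product of the pair groupoid with $D$. Let $\Phi$ be the projection to $D$.

The source fibre over $x_0$ is the image of $G\times K^\circ$, so $\cH_0$ is source-connected. Its Lie algebroid at $x_0$ is $\{(\rho(u),u+l)\mid u\in\g,\ l\in\fl_{x_0}\}$, which is the image of $\bl_{x_0}$ under the injective map $(\ga,\varphi)$. By equivariance, $(\ga,\varphi)$ identifies $\bl|_{X_0}$ with the Lie algebroid of $\cH_0$.

\begin{lem}\label{lem:open}
There is an algebraic isotropic structure $\sigma$ on $\Phi:\cH_0\to D$ such that $\lambda_\sigma(e_u+f_\alpha)=\alpha$.
\end{lem}

\begin{proof}
We use a device of \v{S}evera \cite{Sev}. On a complex manifold $U$, consider pairs $(p,\omega)$ consisting of a holomorphic map $p:U\to D$ and a holomorphic 2-form with $d\omega=-p^*\Theta$. Because $\delta\Omega=0$ and $d\Omega=-\delta\Theta$, they form a group under
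\[
(p_1,\omega_1)(p_2,\omega_2)=\big(p_1p_2,\ \omega_1+\omega_2-(p_1,p_2)^*\Omega\big).
\]
The forms $\Omega$ and $\Theta$ pull back to zero on subgroups with isotropic Lie algebra. Hence $p\mapsto(p,0)$ is a homomorphism on maps into $G$, and also on maps into $K$.

Define an algebraic 2-form $\tilde\sigma$ on $G\times K\times G$ by
\begin{equation}\label{eq:sigma}
(g_1kg_2^{-1},\tilde\sigma)=(g_1,0)\,(k,0)\,(g_2,0)^{-1}.
\end{equation}
The map $G\times K\times G\to\cH_0$ is a principal $H\times H$-bundle, for the action
\[
(g_1,k,g_2)\mapsto(g_1h_1,\ h_1^{-1}kh_2,\ g_2h_2).
\]
Since $H\subset G\cap K$, the right-hand side of \eqref{eq:sigma} is unchanged by this substitution, even when $h_1$ and $h_2$ are arbitrary local holomorphic maps into $H$. So $\tilde\sigma$ descends to an algebraic form $\sigma$ on $\cH_0$, and $d\sigma=-\Phi^*\Theta$.

Composable arrows are locally represented by $(g_1,k,g_2)$ and $(g_2,k',g_3)$, and their product is represented by $(g_1,kk',g_3)$. By \eqref{eq:sigma}, the pair $(\Phi,\sigma)$ is multiplicative for the group law above. This is the middle equation of \eqref{eq:iso}.

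On arrows represented by $(gg_2,1,g_2)$, the product \eqref{eq:sigma} equals $(g,0)$. Thus $\sigma$ pulls back to zero on the action groupoid $G\ltimes X_0$. This gives $\epsilon^*\sigma=0$ and $\lambda_\sigma(e_u)=0$.

Now let $a=e_{u'}+f_\alpha$. Theorem~\ref{thm:ABC}(a), applied to $a$ and $e_u$, gives
\[
\lambda_\sigma(a)(\rho(u))=-\langle u'-\rho^*\alpha,u\rangle=\alpha(\rho(u)).
\]
The vectors $\rho(u)$ span $TX_0$, so $\lambda_\sigma(a)=\alpha$.
\end{proof}

\subsection{The logarithmic groupoid and its residues}
For $S\subset\{1,\dots,m\}$, let $Y_S=\bigcup_{i\in S}Y_i$. Let
\[
\bl_S\cong(\g\times X)\oplus T^*X(\log Y_S)
\]
be the bundle whose sections are $e_u+f_\alpha$, where $\alpha$ has logarithmic poles along $Y_S$. The vector component of such a section is logarithmic along $Y$, and its $\fd$-component is regular.

In the bracket \eqref{eq:bracket} of two such sections, the 1-form component $\gamma$ is logarithmic along $Y_S$ and the $\fd$-component is regular. Over $X_0$ the bracket lies in $\bl$, so it equals $e_u+f_\gamma$ with $u$ regular. Hence $\bl_S$ is a Lie algebroid. We have $\bl_\emptyset=\bl$, and we write $\bl_{\log}$ for the case $S=\{1,\dots,m\}$.

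For $i\in S$, the residue of $\alpha$ defines a surjection $\res_i:\bl_S|_{Y_i}\to\bC$. The sections with zero residue are the sections of $\bl_{S\setminus\{i\}}$. Taking residues in \eqref{eq:bracket} gives the cocycle identity
\begin{equation}\label{eq:cocycle}
\res_i\llbracket a,a'\rrbracket=\ga(a)(\res_ia')-\ga(a')(\res_ia).
\end{equation}

Log homogeneity says that $\rho^*$ is fibrewise injective on $T^*X(\log Y)$. So $\varphi$ is fibrewise injective on $\bl_{\log}$, and $\bl_{\log}$ is a Lie subalgebroid of $TX\times\fd$. Lemma~\ref{lem:closure} extends $\cH_0$ to a source-connected algebraic groupoid $\cH_{\log}\to X\times X\times D$ with Lie algebroid $\bl_{\log}$. The anchor is tangent to all strata, so $\gs^{-1}(Y_i)=\gt^{-1}(Y_i)$.

The action $g(x,y,d)=(gx,y,gd)$ preserves $\cH_0$, so it lifts to the normalization of the closure of $\cH_0$. It is generated by the vector fields $e_u^r$, and therefore preserves the open subset $\cH_{\log}$.

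\begin{lem}\label{lem:res}
For each $i$ there is an algebraic groupoid morphism $\kappa_i:\cH_{\log}|_{Y_i}\to\bG$, where $\bG$ is $\bG_m$ or $\bG_a$, whose derivative is a nonzero constant multiple of $\res_i$.
\end{lem}

\begin{proof}
Fix $x\in O_i$. Let $I$ be the isotropy group of $\cH_{\log}$ at $x$, and $\ii$ its Lie algebra. Since $\varphi$ is injective on $\ii$, the map $I\to D$ has finite kernel, so $I$ is affine.

The group $G$ is transitive on $O_i$, so the fibre of $\bl_{\log}$ at $x$ is spanned by $\ii$ and the $e_u$. As $\res_i(e_u)=0$, the restriction of $\res_i$ to $\ii$ is nonzero, and it is a character by \eqref{eq:cocycle}. The image of $\bl_x$ in the fibre of $\bl_{\log}$ is $\ker\res_i$. Therefore $\varphi$ maps $\ii\cap\ker\res_i$ isomorphically onto $\fl_x$, which is algebraic.

It follows that $\ii\cap\ker\res_i$ is the Lie algebra of a closed connected normal subgroup of $I^\circ$ of codimension one. Let $\kappa_0:I^\circ\to\bG$ be the quotient by this subgroup. We write $\bG$ multiplicatively, and denote by $d\log$ the pullback of its invariant 1-form.

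The source fibre $P=\gs^{-1}(x)$ is a connected principal $I$-bundle over $O_i$. The formula $\vartheta(a^r)=\gt^*\res_i(a)$ defines an $I$-invariant 1-form on $P$, which is closed by \eqref{eq:cocycle}. It vanishes on the vector fields $e_u^r$, so it is also $G$-invariant.

All orbits of $G\times I^\circ$ on $P$ are open, so $P$ is a single orbit. The pullback of $\vartheta$ to $G\times I^\circ$ is a nonzero multiple of $d\log\kappa_0$. Thus $\kappa_0$ is trivial on the identity component of the stabilizer of the unit. After replacing $\kappa_0$ by a power, it is trivial on the whole stabilizer. It then descends to a morphism $\kappa_P:P\to\bG$ with $d\log\kappa_P=c\,\vartheta$, for some $c\neq0$.

For $k\in I$, the function $p\mapsto\kappa_P(pk)\kappa_P(p)^{-1}$ has zero differential, so it is constant. Hence
\[
\kappa_i(pq^{-1})=\kappa_P(p)\kappa_P(q)^{-1}
\]
is a well-defined algebraic groupoid morphism on $\cH_{\log}|_{O_i}=(P\times P)/I$, with derivative $c\,\res_i$.

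It remains to extend $\kappa_i$ over $Y_i$. If $\bG=\bG_a$, then $a^r(\kappa_i)=c\,\gt^*\res_i(a)$ is regular. If $\bG=\bG_m$, then $a^r(\kappa_i^{\pm1})=\pm c\,\gt^*\res_i(a)\,\kappa_i^{\pm1}$. In both cases $\kappa_i$ is constant on the units. Lemma~\ref{lem:poles} shows that $\kappa_i$ is regular on $\cH_{\log}|_{Y_i}$, and in the second case so is its reciprocal. The extension is a groupoid morphism with derivative $c\,\res_i$, by density.
\end{proof}

\subsection{Removing the poles}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By descending induction on $S$, we construct algebraic groupoids $\cH_S$ with Lie algebroid $\bl_S$, together with morphisms $\cH_S\to\cH_{\log}$ that are isomorphisms over $X_0$. We start with $\cH_{\log}$.

Suppose that $\cH_S$ is given and that $i\in S$. The pullback of $\kappa_i$ to $\cH_S|_{Y_i}$ has derivative $c\,\res_i$, which vanishes nowhere on $Y_i$. Lemma~\ref{lem:dil} gives an algebraic groupoid $\cH_{S\setminus\{i\}}$ with Lie algebroid $\bl_{S\setminus\{i\}}$.

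Let $\cH\subset\cH_\emptyset$ be the union of the components of the source fibres that contain the units. It is a Zariski open subgroupoid \cite[15.6.5]{EGA}. It has Lie algebroid $\bl$, it restricts to $\cH_0$ over $X_0$, and it carries an algebraic morphism $\Phi:\cH\to D$ with derivative $\varphi$.

We claim that the form $\sigma$ of Lemma~\ref{lem:open} is regular on $\cH$. Let $a=e_u+f_\alpha$ be a local section of $\bl$. By \eqref{eq:contr} and \eqref{eq:iso}, on $\cH_0$ we have
\[
i_{a^r}\sigma=\gt^*\alpha+\tfrac12\langle\gt^*\varphi(a),\Phi^*\theta^r\rangle,\qquad
\pounds_{a^r}\sigma=d\,i_{a^r}\sigma-i_{a^r}\Phi^*\Theta .
\]
Both right-hand sides are regular across the boundary, because $\alpha$ now has no poles. Since $\epsilon^*\sigma=0$, Lemma~\ref{lem:poles} proves the claim.

The identities \eqref{eq:iso} and $\lambda_\sigma(e_u+f_\alpha)=\alpha$ extend from $\cH_0$ to $\cH$ by density. So $(\ga,\lambda_\sigma,\varphi)$ is the inclusion of the Dirac structure $\bl$, and $\sigma$ is lagrangian.
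\end{proof}

\subsection{Examples from wonderful varieties}
Let $G$ be a connected reductive group. Call a nondegenerate form on $\g$ \emph{rational} if it is a complex multiple of $\tr_V(uv)-\tr_W(uv)$, for algebraic representations $V$ and $W$ of $G$.

Suppose that $r$ satisfies \eqref{eq:fact} for a rational form. The map
\[
u+v^\vee\mapsto(u+v/2,\ u-v/2)
\]
identifies the Lie algebra $\fd$ of \S\ref{subsec:graded} with $\g\oplus\overline\g$, where the bar reverses the sign of the form. We take $D=G\times G$, with $G$ embedded diagonally. The form on $\fd$ is again rational. The exchange of the two factors, also denoted by $\tau$, acts by $+1$ on $\g$ and by $-1$ on $\g^*$.

\begin{prop}\label{prop:rational}
Let $X$ be a log homogeneous $G$-variety satisfying \eqref{eq:stab} on its open orbit. Then $\rho(r)$ is integrated by a Hausdorff holomorphic symplectic groupoid. If $\fc$ is algebraic, it is integrated by an algebraic symplectic groupoid.
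\end{prop}

\begin{proof}
By density $\rho(\chi)=0$. We apply Corollary~\ref{cor:alg} to the Dirac structure of Lemma~\ref{lem:graded}, for which $\pi=0$. We only have to show that
\[
\fl=\fl_x=\g_x\oplus\operatorname{Ann}(\g_x)
\]
is algebraic at every point $x$.

Let $\bar\fl$ be the algebraic hull of $\fl$. It is $\tau$-stable, and $[\bar\fl,\bar\fl]=[\fl,\fl]$ by \cite[7.9]{Bor}. Let $\mathfrak u$ be the Lie algebra of the unipotent radical of the corresponding group, and put $\fm=[\fl,\fl]+\mathfrak u$.

The space $\mathfrak u$ is orthogonal to $\bar\fl$ for every trace form. Moreover,
\[
\langle[\fl,\fl],\bar\fl\rangle=\langle\fl,[\fl,\bar\fl]\rangle\subset\langle\fl,\fl\rangle=0 .
\]
Thus $\fm$ is orthogonal to $\bar\fl$, and in particular $\fm\subset\fl^\perp=\fl$.

The quotient $\ft=\bar\fl/\fm$ is the Lie algebra of a torus. The form descends to $\ft$, and up to a scalar it is defined over $\mathbb Q$ with respect to the cocharacter lattice. The eigenspaces $\ft^\pm$ of $\tau$ are rational and isotropic.

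Write $\fl/\fm=\mathfrak a^+\oplus\mathfrak a^-$, with $\mathfrak a^\pm\subset\ft^\pm$. The space $\mathfrak a^+$ is the image of the algebraic subalgebra $\g_x$, so it is rational. Since $\fl=\fl^\perp$, the space $\mathfrak a^-$ is the annihilator of $\mathfrak a^+$ in $\ft^-$, so it is rational too. Hence $\fl/\fm$ is the Lie algebra of a subtorus, and $\fl$ is algebraic.
\end{proof}

The compactifications of De Concini and Procesi \cite{DP} are log homogeneous \cite{Bri}, so we can now treat them.

\begin{coro}\label{cor:wonderful}
Let $G_0$ be a semisimple group of adjoint type, with Killing form $B$.
\begin{itemize}
\item[(a)] Let $\g_0\oplus\g_0=\fl_1\oplus\fl_2$ be a splitting into subalgebras that are lagrangian for $(B,-B)$. The corresponding Evens--Lu Poisson structure on the wonderful compactification $\overline{G_0}$ has a Hausdorff holomorphic symplectic groupoid. If $\fl_1$ and $\fl_2$ are algebraic, as for the standard splitting, it has an algebraic symplectic groupoid.
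\item[(b)] Let $X$ be the wonderful compactification of a symmetric space of $G_0$, and let $r$ satisfy \eqref{eq:fact} for a nonzero multiple of $B$. Then $(X,\rho(r))$ has a Hausdorff holomorphic symplectic groupoid, and an algebraic one if $\fc$ is algebraic.
\end{itemize}
\end{coro}

\begin{proof}
In (a), take $G=G_0\times G_0$ with the rational form $(B,-B)$. The stabilizer of the identity is the diagonal, which is lagrangian, so \eqref{eq:stab} holds. The subalgebra $\fc=\fl_1\times\fl_2\subset\g\oplus\overline\g$ corresponds to $r=\pm\frac12\sum_jx_j\wedge\xi^j$, for dual bases of $\fl_1$ and $\fl_2$. This is the element that defines the structure in \cite{EL1,EL2}.

In (b), $\g_x^\perp$ is the $(-1)$-eigenspace of an involution with fixed subalgebra $\g_x$, so \eqref{eq:stab} holds again. In both cases Proposition~\ref{prop:rational} applies.
\end{proof}

\begin{rema}
In (a), the lagrangian morphism $\cH\to D$ does not depend on the splitting. A single algebraic groupoid thus produces the symplectic groupoids of all the Evens--Lu structures on $\overline{G_0}$, by fibred product with the various groups $C$. Products of log homogeneous varieties are log homogeneous. So the same argument applies to $\overline{G_0}^{\,k}$, for every factorizable $r$-matrix associated with the form $(B,-B)^{\oplus k}$.
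\hfill$\diamond$
\end{rema}

\appendix

\section{Closures and dilatations of algebraic groupoids}\label{app}

\subsection{Closures}

\begin{lem}\label{lem:closure}
Let $\cP\rightrightarrows X$ be an algebraic groupoid, and let $A\to X$ be an algebraic Lie subalgebroid of its Lie algebroid. Let $X_0\subset X$ be a dense Zariski open union of $A$-orbits. Suppose that $A|_{X_0}$ is the Lie algebroid of a closed source-connected algebraic subgroupoid $\cH_0\subset\cP|_{X_0}$.

Then the normalization of the closure of $\cH_0$ has a Zariski open subset $\cH$ with the following properties. It is a source-connected algebraic groupoid with Lie algebroid $A$, it is invariant under the flows of the vector fields $a^r$ for local sections $a$ of $A$, and $\cH|_{X_0}=\cH_0$.
\end{lem}

\begin{proof}
Let $Z\subset\cP$ be the closure and $\nu:\widetilde Z\to Z$ its normalization. By a \emph{flow} we mean a local holomorphic flow of $a^r$, for a local section $a$ of $A$. Flows preserve $\gs$ and commute with right translations. Whether a flow is defined at an arrow depends only on its target. The vector fields $a^r$ are tangent to $\cH_0$, so flows preserve $Z$ and lift to $\widetilde Z$.

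The unit section lifts to $\widetilde Z$, because $X$ is normal and $Z$ is smooth along the units over $X_0$. The vector fields $a^r$ span a regular foliation of $\cP$. Near a unit, choose a foliation chart $T\times\Delta$, with plaques $\{t\}\times\Delta$ and with the units contained in $T\times\{0\}$.

In this chart $Z=Z'\times\Delta$, where $Z'$ has pure dimension $\dim X$ and contains the units. So the product of the units with $\Delta$ is a smooth analytic branch of $Z$. The lifted unit section lies in this branch over $X_0$, hence everywhere by continuity.

Let $W\subset\widetilde Z$ be the Zariski open set on which $\widetilde Z$ is smooth, $\nu$ is an immersion, and $\gs$ and $\gt$ are submersions. We have just seen that $W$ contains the units, and it is invariant under flows. The fibres of $\gs|_W$ have dimension equal to the rank of $A$, so their connected components are the orbits of the flows. Let $\cH$ be the union of the components that contain units. It is Zariski open by \cite[15.6.5]{EGA}, and it restricts to $\cH_0$ over $X_0$.

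The space $\cH\times_X\cH$ of composable pairs is smooth and irreducible, and the composable pairs of $\cH_0$ are dense in it. The multiplication of $\cP$ therefore maps it dominantly to $Z$, and lifts to a morphism $\gm:\cH\times_X\cH\to\widetilde Z$. By density, the units act trivially and $\gm(\cdot,h)$ commutes with flows. So $\gm(\cdot,h)$ maps the orbit of the unit at $\gt(h)$ onto the orbit of $h$, which is the source fibre of $\cH$ through $h$.

It follows that $\gm$ takes values in $\cH$, and that every arrow has a left inverse. Associativity holds by density, so $\cH$ is a groupoid. The map $(g,h)\mapsto(gh,h)$ is a bijective morphism between smooth varieties, hence an isomorphism, so inversion is algebraic. The source fibres are tangent to $A$ by construction.
\end{proof}

\subsection{Dilatations}
The next lemma is an algebraic form of the blow-up construction of \cite{GL}.

\begin{lem}\label{lem:dil}
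Let $\cH\rightrightarrows X$ be an algebraic groupoid with Lie algebroid $A$. Let $Y\subset X$ be a smooth divisor with $\gs^{-1}(Y)=\gt^{-1}(Y)=:E$. Let $\kappa$ be an algebraic groupoid morphism from $E$ to $\bG_m$ or $\bG_a$, whose derivative $c:A|_Y\to\bC$ vanishes nowhere.

Then there is an algebraic groupoid $\cH'$ with a morphism $\cH'\to\cH$ that is an isomorphism over $X\setminus Y$. The sections of its Lie algebroid are the sections $a$ of $A$ with $c(a|_Y)=0$.
\end{lem}

\begin{proof}
The map $\kappa$ is a submersion along the source fibres and the target fibres of $E$. So $N=\ker\kappa$ is a smooth subgroupoid, of codimension two in $\cH$. Let $\cH'$ be the blow-up of $\cH$ along $N$, with the strict transform of $E$ removed.

Locally, let $z$ be an equation for $Y$. Let $f$ be a regular function extending $\kappa-1$ in the case of $\bG_m$, or $\kappa$ in the case of $\bG_a$. Then
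\[
\cH'=\{(h,w)\in\cH\times\bC\mid f(h)=z(\gs(h))\,w\}.
\]
Since $f$ is a submersion along source fibres near $E$, the source map of $\cH'$ is smooth. The same argument, with $\gt^*z$ in place of $\gs^*z$, applies to the target map.

Consider a morphism from a smooth variety to $\cH$ under which $E$ pulls back to a reduced divisor. By the local description, it lifts uniquely to $\cH'$ if this divisor is mapped into $N$. Since $N$ is a subgroupoid, this applies to the unit, inversion and multiplication maps, defined on $X$, $\cH'$ and $\cH'\times_X\cH'$. The groupoid axioms hold over $X\setminus Y$, and hence everywhere.

A vector tangent to a source fibre of $\cH'$ at a unit is a pair $(a,\dot w)$ with $df(a)=z\dot w$. So the sections of the Lie algebroid of $\cH'$ are the sections $a$ for which $df(a)$ is divisible by $z$. This is the condition $c(a|_Y)=0$.
\end{proof}

\subsection{Extension of forms}

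\begin{lem}\label{lem:poles}
Let $\cH\rightrightarrows X$ be a source-connected algebraic groupoid, and let $X_0\subset X$ be a dense Zariski open set. Let $\beta$ be an algebraic differential form, possibly of degree zero, on $\gs^{-1}(X_0)$, such that $\epsilon^*\beta$ is regular on $X$. Suppose that for each local section $a$ of the Lie algebroid there is a regular function $\phi_a$ for which
\[
i_{a^r}\beta\qquad\text{and}\qquad\pounds_{a^r}\beta-\phi_a\beta
\]
are regular wherever $a^r$ is defined. Then $\beta$ is regular on $\cH$.
\end{lem}

\begin{proof}
Since $\cH$ is smooth, it suffices to exclude poles along prime divisors. The source map is smooth with connected fibres. So a prime divisor outside $\gs^{-1}(X_0)$ has the form $E=\gs^{-1}(Z)$, for a prime divisor $Z\subset X$.

Suppose that $\beta$ has a pole of order $k\ge1$ along $E$. Shrink to a neighbourhood of the generic point of $Z$, with local equation $z$, so that $\beta'=(\gs^*z)^k\beta$ is regular. It does not vanish identically along $E$. Since $a^r(\gs^*z)=0$, at the points of $E$ we have
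\[
i_{a^r}\beta'=0,\qquad\pounds_{a^r}\beta'=\phi_a\beta' .
\]
Also, $\epsilon^*\beta'$ vanishes at the points of $Z$. The tangent space at a unit is spanned by $TX$ and the vectors $a^r$, so $\beta'$ vanishes at the units over $Z$.

The second identity is a homogeneous linear differential equation for $\beta'$ along the integral curves of $a^r$ in $E$. Any point of a source fibre can be joined to the unit by a chain of such curves. Hence $\beta'$ vanishes along $E$, a contradiction.
\end{proof}

\end{document}
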